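\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}
\usepackage{indentfirst}

\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\quad}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\one}{\mathbf{1}}

\title{A List Direct Sum Theorem for Deterministic\\ Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
In the enumeration problem of Ambainis, Buhrman, Gasarch, Kalyanasundaram and Torenvliet, two players hold $n$ instances of a total Boolean function $f$ and must agree on a list of $L$ strings that contains the vector of answers. We show that this takes $(n-\log L)\cdot\Omega(\sqrt{D(f)})$ bits of deterministic communication, where $D(f)$ is the cost of one instance. This extends the square-root direct sum theorem, which is the case $L=1$, to lists of any size. We also prove the lower bound $(n-\log L)\cdot\log\rk(f)$. It confirms the enumeration conjecture, up to lower-order terms, whenever the rank bound is tight for $f$. The same methods give a lower bound for protocols that get only a fraction of the answers right.
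\end{abstract}

\section{Introduction}

How much must two players communicate in order to rule out most of the possible answers to $n$ instances of a problem? They can always solve a few of the instances and ignore the others. In this paper we limit how much better they can do, for every total Boolean function. Background on communication complexity can be found in \cite{RY}.

For a non-constant function $f:\calX\times\calY\to\{0,1\}$, let $D(f)$ be its deterministic communication complexity, let $\rk(f)$ be the real rank of its $0/1$ matrix, and set
\[
f^n(x,y)=\big(f(x_1,y_1),\dotsc,f(x_n,y_n)\big)\in\{0,1\}^n .
\]
For $1\le L\le 2^n$, let $D_L(f^n)$ be the least cost of a deterministic protocol that outputs a list of at most $L$ strings, one of which is $f^n(x,y)$. This is the \emph{enumeration problem} of Ambainis, Buhrman, Gasarch, Kalyanasundaram and Torenvliet \cite{ABGKT}. Solving some of the instances and listing all possibilities for the rest gives
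\begin{equation}\label{eq:upper}
D_L(f^n)\le \big(n-\lfloor\log L\rfloor\big)\cdot D(f).
\end{equation}
Their \emph{enumeration conjecture} says that this is essentially optimal, at least for functions of maximal complexity. The difficulty is that a short list need not reveal the answer to any instance. For example, the strings with at most $n/3$ ones form an exponentially small part of the cube, but they do not fix any coordinate, or the parity of any set of coordinates.

The case $L=1$ is the direct sum problem \cite{KRW}. Here the best known bound in terms of $D(f)$ goes back to Feder, Kushilevitz, Naor and Nisan. The additive loss in their bound can be removed by combining the XOR lemma of Iyer and Rao with an observation of Yang, which is recorded in \cite{Iyer}.

\begin{theorem}[\cite{FKNN,IR,Iyer}]\label{thm:known}
If $D(f)$ exceeds an absolute constant, then $D(f^n)\ge n\cdot\Omega(\sqrt{D(f)})$.
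\end{theorem}

Mackenzie and Saffidine \cite{MS} showed that the exact form of the direct sum conjecture fails for total functions. Whether $D(f^n)=\Omega(n\cdot D(f))$ always holds is open. Iyer \cite{Iyer} extended the XOR lemma to protocols that compute any total function of $f^n$ that has large sensitivity.

Less is known about lists. The work of \cite{ABGKT} mostly concerns the two ends of the range, $L\le n$ and $L=2^n-1$. The latter is called \emph{elimination}, and it was studied further by Beimel, Ben Daniel, Kushilevitz and Weinreb \cite{BBKW}. Chukhin, Kulikov, Mihajlin and Smal \cite{CKMS} recently showed that solving one instance of the players' choice, out of many distinct instances, is almost as hard as computing $f$. Lower bounds for elimination and choice cannot exceed the cost of a single instance. One can also try to turn a list protocol into a protocol for $f^n$ by solving further instances. However, each such instance may remove only one candidate, so this is useful only when $L<n$. List direct product theorems are known for randomized and quantum \emph{query} complexity \cite{BB,BKW}. For deterministic communication and general $f$, we know of no earlier analogue of \Cref{thm:known} for long lists.

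Our main result is such an analogue, for every list size.

\begin{theorem}\label{thm:main}
For every non-constant $f$ and every $1\le L\le 2^n$,
\[
D_L(f^n)\ \ge\ (n-\log L)\cdot\Omega\Big(\frac{D(f)}{\log (2\,\rk(f))}+\log (2\,\rk(f))\Big)\ \ge\ (n-\log L)\cdot\Omega\big(\sqrt{D(f)}\big).
\]
\end{theorem}

There is no additive loss, so shrinking the set of candidates by a factor of $2^t$ costs $\Omega(t\sqrt{D(f)})$ bits however large $n$ is. In particular, this is a lower bound for solving any $t$ instances of the players' choice. We do not prove the conjectured linear dependence on $D(f)$ for all $f$. Any improvement of the square root in \Cref{thm:main} would also improve \Cref{thm:known}. We do obtain the conjectured bound when the rank of $f$ accounts for its complexity.

\begin{theorem}\label{thm:rank}
For every non-constant $f$ and every $1\le L\le 2^n$,
\[
D_L(f^n)\ge (n-\log L)\cdot\log\rk(f)
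\qquad\text{and}\qquad
D_L(f^n)\ge \big(n-\lfloor\log L\rfloor\big)\cdot\log\rk(f)-\log(3n).
\]
\end{theorem}

Equality, greater-than, disjointness, inner product and almost all functions on $b$-bit inputs satisfy $D(f)\le\log\rk(f)+O(1)$. For all such functions and all $L$, \Cref{thm:rank} matches \Cref{eq:upper} up to $O(1)$ bits per solved instance and a single term $\log(3n)$.

Our methods also apply to protocols that may get most of the answers wrong. The next result is a deterministic counterpart of the threshold direct product theorems of query complexity \cite{Drucker}.

\begin{theorem}\label{thm:threshold}
Let $1\le \ell\le n$. Suppose a deterministic protocol always outputs a string that agrees with $f^n(x,y)$ in at least $\ell$ coordinates. Then its cost is at least
\[
\ell\cdot\Big(\Omega\big(\sqrt{D(f)}\big)-\log\frac{2n}{\ell}\Big).
\]
\end{theorem}

Elimination is the case $\ell=1$. Together with \Cref{thm:main}, this gives $D_L(f^n)\ge (n-\lfloor\log L\rfloor)\cdot\Omega(\sqrt{D(f)})-\log(2n)$ for every $L<2^n$. At the other end, we obtain a deterministic gap-majority lemma. Sawettamalya and Yu \cite{SY} proved one for the information cost of randomized protocols. The theorem of \cite{Iyer} does not apply here, because no single coordinate separates the two sides of the gap.

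\begin{corollary}\label{cor:gap}
If $D(f)$ exceeds an absolute constant, then $\Omega(n\sqrt{D(f)})$ bits of deterministic communication are needed to distinguish the case that $f^n(x,y)$ has at most $n/10$ ones from the case that it has at least $9n/10$ ones.
\end{corollary}

The main new ingredient in \Cref{thm:main} is the following statement about rectangles. The \emph{density} of a rectangle is the fraction of all inputs that it contains.

\begin{theorem}\label{thm:rectangle}
Let $t>0$. If $f^n$ takes at most $2^{n-t}$ values on a rectangle of density $\delta>0$, then $f$ has a monochromatic rectangle of density at least $\delta^{1/t}/4$.
\end{theorem}

Iyer and Rao \cite{IR} obtained density $\delta^{1/n}/4$ from a rectangle on which the parity of the answers is constant, and Iyer \cite{Iyer} treated rectangles on which a sensitive function of the answers is constant. In both arguments, the coordinates that are determined by the other answers are known in advance. For a list this is not so. Instead we fix the coordinates one at a time, in the manner of Talagrand's inductions on product spaces \cite{Talagrand}, and follow both possible answers at every step. We show that whatever density is lost under one answer is gained under the other.

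As in \cite{IR,Iyer}, dense monochromatic rectangles lead to a protocol for $f$ by the method of Nisan and Wigderson \cite{NW}. That protocol is efficient when the rank is small, and \Cref{thm:rank} covers the case of large rank. We prove \Cref{thm:rectangle,thm:rank} first, and then \Cref{thm:main,thm:threshold}.

\section{Preliminaries and Notation}

Logarithms have base $2$, and all input sets are finite. The output of a protocol is the label of the leaf that it reaches. A protocol of cost $C$ partitions the inputs into at most $2^C$ nonempty rectangles, which we identify with its leaves. For a rectangle $R\subseteq\calX^n\times\calY^n$, we write $f^n(R)$ for the set of values that $f^n$ takes on $R$.

Let $h(f)$ be the least $h\ge0$ such that every nonempty submatrix of $f$ has a monochromatic rectangle containing at least a $2^{-h}$ fraction of its entries. By minimality, there is a submatrix in which every monochromatic rectangle has density at most $2^{-h(f)}$. We call it a \emph{hardest submatrix}.

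We use the standard fact that protocol trees can be balanced.

\begin{proposition}[{\cite[Theorem 1.7]{RY}}]\label{prop:balance}
A deterministic protocol with $s$ leaves can be simulated by a deterministic protocol of cost $O(\log s)$.
\end{proposition}

The next lemma is the argument of Nisan and Wigderson \cite{NW}, with the leaves counted as in \cite{IR}. We include the proof because we need it in terms of $h(f)$.

\begin{lemma}\label{lem:NW}
There is an absolute constant $K$ such that every non-constant $f$ satisfies
\[
D(f)\le K\cdot\log(2\,\rk(f))\cdot\big(h(f)+\log(2\,\rk(f))\big).
\]
\end{lemma}

\begin{proof}
Write $r=\rk(f)$ and $h=h(f)$. After repeated rows and columns are deleted, the matrix has at most $4^r$ entries. The players maintain a submatrix that contains their input. If its rank $r'$ is at most $5$, it has at most $32$ distinct rows, and they finish with $6$ more bits. Otherwise they write it as
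\[
\begin{bmatrix}R&A\\ B&Z\end{bmatrix},
\]
where $R$ is monochromatic and has density at least $2^{-h}$. Replacing $R$ by zeros changes the rank by at most $1$ and leaves a matrix of rank at least $\rk(A)+\rk(B)$. Hence
\[
\rk\begin{bmatrix}R&A\end{bmatrix}+\rk\begin{bmatrix}R\\ B\end{bmatrix}\le \rk(A)+\rk(B)+2\le r'+3,
\]
so one of the two ranks on the left is at most $3r'/4$. If it is the first, Alice says whether her input is a row of $R$. If not, Bob says whether his input is a column of $R$.

A positive answer multiplies the rank by at most $3/4$, so there are at most $u=\lceil\log_{4/3}r\rceil$ positive answers. A negative answer removes at least a $2^{-h}$ fraction of the entries. Since $4^re^{-2r}<1$, there are at most $v=\lceil 2r\cdot2^h\rceil$ negative answers. The sequence of answers is determined by the positions of the positive ones, so the protocol has at most $64\,(u+v+1)^u$ leaves. Now apply \Cref{prop:balance}.
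\end{proof}

A family $\calD$ of subsets of $[n]$ is \emph{down-closed} if it contains every subset of each of its members. For $S\subseteq[n]$, let $z_S=\prod_{i\in S}z_i$. We say that $\calD$ \emph{spans} a set $E\subseteq\{0,1\}^n$ if every function $E\to\mathbb{R}$ is a linear combination of the monomials $z_S$ with $S\in\calD$. The following fact comes from the theory of standard monomials (see \cite{ARS}).

\begin{proposition}\label{prop:monomials}
Every $E\subseteq\{0,1\}^n$ is spanned by a down-closed family of size $|E|$.
\end{proposition}

\begin{proof}
Order the sets $S$ by the value of $\sum_{i\in S}2^i$. Put $S$ in $\calD$ if $z_S$, viewed as a function on $E$, is not a linear combination of earlier monomials. The chosen monomials form a basis for the functions on $E$, so $|\calD|=|E|$. Suppose that $S\notin\calD$ and $i\notin S$. Multiplying the expression for $z_S$ by $z_i$ writes $z_{S\cup\{i\}}$ as a combination of monomials $z_{T\cup\{i\}}$ with $T$ earlier than $S$. Each such $T\cup\{i\}$ is earlier than $S\cup\{i\}$, so $S\cup\{i\}\notin\calD$.
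\end{proof}

For $d\ge2$, define the weight of a family by
\[
w_d(\calD)=\sum_{S\in\calD}(d-1)^{|S|}.
\]
The last fact that we need is a form of a classical inequality for monotone events (see \cite[Theorem 2.38]{Grimmett}).

\begin{proposition}\label{prop:weight}
If $\calD$ is down-closed and $d\ge2$, then $w_d(\calD)\le|\calD|^{\log d}$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\gamma=\log d\ge1$, and set
\[
\calD_0=\{S\in\calD:n\notin S\},\qquad \calD_1=\{S\setminus\{n\}:n\in S\in\calD\}.
\]
Both families are down-closed, and their sizes $a$ and $b$ satisfy $a\ge b$. By convexity, $(a+b)^\gamma-a^\gamma\ge(2b)^\gamma-b^\gamma=(d-1)b^\gamma$. So
\[
w_d(\calD)=w_d(\calD_0)+(d-1)\,w_d(\calD_1)\le a^\gamma+(d-1)\,b^\gamma\le(a+b)^\gamma.\qedhere
\]
\end{proof}

\section{Proof of \Cref{thm:rectangle}}\label{sec:rectangle}

Let $2^{-h}$ be the largest density of a monochromatic rectangle of $f$. If $h\le2$ there is nothing to prove, so assume that $h>2$ and set $\theta=1/(h-2)$. We show that every rectangle $R\subseteq\calX^n\times\calY^n$ of density $\delta>0$ satisfies
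\begin{equation}\label{eq:image}
|f^n(R)|\ge 2^n\cdot\delta^{\theta}.
\end{equation}
The theorem follows, because $2^n\delta^\theta\le2^{n-t}$ rearranges to $2^{-h}\ge\delta^{1/t}/4$.

We prove \Cref{eq:image} by induction on $n$. When $n=0$, both sides equal $1$. For $n\ge1$, write $R=A\times B$. For $a\in\calX$ and $b\in\calY$, let
\[
A_a=\{x'\in\calX^{n-1}:(a,x')\in A\},\qquad B_b=\{y'\in\calY^{n-1}:(b,y')\in B\},
\]
and let $\alpha(a)$ and $\beta(b)$ be the densities of these sets. Every string in $f^{n-1}(A_a\times B_b)$, preceded by the bit $f(a,b)$, belongs to $f^n(R)$. So, by induction,
\begin{equation}\label{eq:branch}
\text{$f^n(R)$ has at least $2^{n-1}\big(\alpha(a)\beta(b)\big)^\theta$ strings that begin with $f(a,b)$.}
\end{equation}

Choose $a^*$ and $b^*$ to maximize $\alpha$ and $\beta$. Taking expectations over uniform $a$ and $b$, define
\[
p=\frac{\E\alpha}{\alpha(a^*)},\qquad q=\frac{\E\beta}{\beta(b^*)}.
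\]
Then $0<p,q\le1$. Since $\delta=\E\alpha\cdot\E\beta$, we have
\begin{equation}\label{eq:heavy}
\alpha(a^*)\beta(b^*)=\frac{\delta}{pq}.
\end{equation}

Suppose first that $pq\le2^{-(h-2)}$. Then $(pq)^{-\theta}\ge2$, so applying \Cref{eq:branch} to $(a^*,b^*)$ already gives $2^n\delta^\theta$ strings.

Now suppose that $pq>2^{-(h-2)}$, and consider the sets
\[
P=\{a:\alpha(a)\ge p^2\,\alpha(a^*)\},\qquad Q=\{b:\beta(b)\ge q^2\,\beta(b^*)\}.
\]
If $P$ has density $\pi$, then averaging $\alpha/\alpha(a^*)$ gives $p\le\pi+(1-\pi)p^2$. When $p<1$, this implies that $\pi\ge p/(1+p)\ge p/2$. When $p=1$, the function $\alpha$ is constant and $\pi=1$. In the same way, $Q$ has density at least $q/2$. So $P\times Q$ has density at least $pq/4>2^{-h}$, and it cannot be monochromatic. It therefore contains a pair $(a,b)$ with $f(a,b)\ne f(a^*,b^*)$. By \Cref{eq:heavy}, this pair satisfies
\[
\alpha(a)\beta(b)\ge(pq)^2\cdot\frac{\delta}{pq}=pq\cdot\delta.
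\]
The pairs $(a^*,b^*)$ and $(a,b)$ account for strings with different first bits. Adding the two bounds from \Cref{eq:branch} and using the AM--GM inequality, we get
\[
|f^n(R)|\ge2^{n-1}\delta^\theta\cdot\big((pq)^{-\theta}+(pq)^{\theta}\big)\ge2^n\delta^\theta,
\]
which completes the induction.

\section{Proof of \Cref{thm:rank}}

The output of a list protocol need not be a function of $f^n(x,y)$, so there is no composed function whose rank we could bound. We work instead with a fixed tensor power, and show that it has small rank on every leaf. The tensor calculation is related to the one in \cite{Iyer}, which shows that composing $f$ with a total function of degree $k$ gives rank at least $(\rk(f)-1)^k$.

\begin{lemma}\label{lem:leaves}
Suppose that $\rk(f)\ge2$. There is an integer $d\ge\rk(f)$ with the following property. If a protocol on $\calX^n\times\calY^n$ has cost $C$, and for each leaf $R$ the set $f^n(R)$ is spanned by a down-closed family $\calD_R$, then
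\[
d^n\le2^C\cdot\max_R\,w_d(\calD_R).
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix of $f$, let $J$ be the all-ones matrix of the same shape, and let $\one$ denote an all-ones vector. We first find $c\in\{0,1\}$ such that the column space of $N=M+cJ$ contains $\one$, possibly after exchanging the two players. If the row space of $M$ contains $\one$, we exchange the players and take $c=0$. Otherwise there is a vector $v$ with $Mv=0$ whose entries have a nonzero sum. We then take $c=1$, so that $Nv$ is a nonzero multiple of $\one$.

In both cases, the column space of $N$ contains the columns of $J$, and hence those of $M$. Its dimension $d$ is therefore at least $\rk(f)$. Fix a basis $v_0,\dotsc,v_{d-1}$ for it with $v_0=\one$.

For $S\subseteq[n]$, let $M_S$ be the tensor product that has $M$ in the positions of $S$ and $J$ in the other positions. The $(x,y)$ entry of $M_S$ is $z_S$, evaluated at $z=f^n(x,y)$. The columns of $M_S$ lie in the span of the vectors
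\[
v_{j_1}\otimes\dotsb\otimes v_{j_n}\qquad\text{with }\{i:j_i\ne0\}\subseteq S.
\]
If $\calD$ is down-closed, then exactly $w_d(\calD)$ of these vectors arise as $S$ ranges over $\calD$. So every linear combination of the matrices $M_S$ with $S\in\calD$ has rank at most $w_d(\calD)$.

The $(x,y)$ entry of $N^{\otimes n}$ is $\prod_i(z_i+c)$, which is a function of $z=f^n(x,y)$. Since $\calD_R$ spans $f^n(R)$, the matrix $N^{\otimes n}$ agrees on $R$ with a linear combination of the $M_S$ with $S\in\calD_R$. Its restriction to $R$ thus has rank at most $w_d(\calD_R)$. The leaves partition $N^{\otimes n}$, which has rank $d^n$, so the lemma follows from the subadditivity of rank.
\end{proof}

We turn to the theorem, which is trivial if $\rk(f)=1$ or $L=2^n$. Otherwise, take a list protocol of cost $C=D_L(f^n)$. Every leaf $R$ has $|f^n(R)|\le L$. By \Cref{prop:monomials,lem:leaves}, there is a down-closed family $\calD$ with
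\[
|\calD|\le L\qquad\text{and}\qquad d^n\le2^C\cdot w_d(\calD).
\]
\Cref{prop:weight} gives $w_d(\calD)\le L^{\log d}=d^{\log L}$. Hence $C\ge(n-\log L)\log d$, which proves the first bound.

For the second bound, let $m=\lfloor\log L\rfloor\le n-1$. The case $m=0$ follows from the first bound, so assume that $m\ge1$. If $d\le m+1$, then
\[
w_d(\calD)\le d^{\log L}\le(m+1)\,d^m.
\]
Now suppose that $d>m+1$. Every set in $\calD$ has at most $m$ elements, because $\calD$ is down-closed and $|\calD|<2^{m+1}$. Applying \Cref{prop:weight} with $m+1$ in place of $d$, we get
\[
w_d(\calD)\le\Big(\frac{d-1}{m}\Big)^m\cdot w_{m+1}(\calD)\le\Big(\frac{d-1}{m}\Big)^m\cdot(m+1)^{m+1}\le3(m+1)\,d^m.
\]
In both cases $d^n\le2^C\cdot3n\cdot d^m$, so $C\ge(n-m)\log d-\log(3n)$.

\section{Proof of \Cref{thm:main}}

Let $C=D_L(f^n)$ and $t=n-\log L$. We may assume that $t>0$, and we set $\tau=C/t$. We bound both parameters of \Cref{lem:NW} in terms of $\tau$.

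Since $f$ is not constant, $f^n$ takes all $2^n$ values. Each of them appears in the list of some leaf, so $2^CL\ge2^n$, that is, $\tau\ge1$. By \Cref{thm:rank}, $\tau\ge\log\rk(f)$. Together these give
\begin{equation}\label{eq:taurank}
\log(2\,\rk(f))\le2\tau.
\end{equation}

Next, run the protocol only on inputs for which every instance lies in a fixed hardest submatrix of $f$. Some leaf has density at least $2^{-C}$ among these inputs, and $f^n$ takes at most $2^{n-t}$ values on it. By \Cref{thm:rectangle}, the submatrix has a monochromatic rectangle of density at least $2^{-\tau}/4$. Therefore
\begin{equation}\label{eq:tauh}
h(f)\le\tau+2\le3\tau.
\end{equation}

Substituting \Cref{eq:taurank,eq:tauh} into \Cref{lem:NW} gives $D(f)\le5K\tau\cdot\log(2\,\rk(f))$. So
\[
\tau\ge\max\Big\{\frac{D(f)}{5K\log(2\,\rk(f))},\ \frac{\log(2\,\rk(f))}{2}\Big\},
\]
which proves the first inequality of the theorem. The second follows from the AM--GM inequality.

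\section{Proof of \Cref{thm:threshold}}

Let $C$ be the cost of the protocol, and set $\tau=C/\ell$ and $\lambda=\log(2n/\ell)\ge1$. As before, we bound $\rk(f)$ and $h(f)$ separately.

We start with the rank, and we may assume that $\rk(f)\ge2$. If a leaf $R$ has output $\sigma$, then every $z\in f^n(R)$ differs from $\sigma$ in at most $n-\ell$ coordinates. Write a function on $f^n(R)$ as a multilinear polynomial in the variables $z_i\oplus\sigma_i$, each of which is an affine function of $z_i$. The monomials of degree greater than $n-\ell$ vanish on $f^n(R)$. So the family $\calD$ of all sets of size at most $n-\ell$ spans $f^n(R)$.

Each member of $\calD$ lies in a set of size exactly $n-\ell$, and the subsets of such a set have total weight $d^{n-\ell}$. Hence
\[
w_d(\calD)\le\binom{n}{\ell}d^{n-\ell}\le\Big(\frac{3n}{\ell}\Big)^{\ell}d^{n-\ell}.
\]
\Cref{lem:leaves} now gives $\log\rk(f)\le\tau+\log(3n/\ell)$, and so
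\begin{equation}\label{eq:thrank}
\log(2\,\rk(f))\le\tau+\lambda+2\le3(\tau+\lambda).
\end{equation}

Next we bound $h=h(f)$. Restrict every instance to a hardest submatrix, and let $R$ be a leaf of density at least $2^{-C}$, with output $\sigma$. Set $\eta=2^{-\lambda}=\ell/(2n)\le1/2$. We construct an input in $R$ one coordinate at a time, trying to disagree with $\sigma$ in each.

When we reach coordinate $i$, the inputs in $R$ that extend our earlier choices form a rectangle on the remaining coordinates. Let $\delta>0$ be its density, and define $\alpha,\beta,a^*,b^*,p,q$ for this rectangle as in \Cref{sec:rectangle}. This time, let
\[
P=\{a:\alpha(a)\ge(1-\eta)\E\alpha\},\qquad Q=\{b:\beta(b)\ge(1-\eta)\E\beta\}.
\]
If $P$ has density $\pi$, then $\E\alpha\le\pi\,\alpha(a^*)+(1-\eta)\E\alpha$, so $\pi\ge\eta p$. Likewise, $Q$ has density at least $\eta q$. There are two cases.
\begin{enumerate}
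\item If some $(a,b)\in P\times Q$ has $f(a,b)\ne\sigma_i$, we choose this pair. The density of the new rectangle is at least $(1-\eta)^2\delta$.
\item Otherwise $P\times Q$ is monochromatic, so $\eta^2pq\le2^{-h}$. We choose $(a^*,b^*)$. By \Cref{eq:heavy}, the density of the new rectangle is $\delta/(pq)\ge\eta^22^h\delta$.
\end{enumerate}
After $n$ steps we have an input in $R$, and the final density is $1$. The answer on this input agrees with $\sigma$ in at least $\ell$ coordinates, so the second case occurred at least $\ell$ times. If $\eta^22^h\ge1$, it follows that
\[
1\ge2^{-C}\cdot(1-\eta)^{2n}\cdot\big(\eta^22^h\big)^{\ell}\ge2^{-C}\cdot2^{-2\ell}\cdot2^{(h-2\lambda)\ell},
\]
where we used $1-\eta\ge2^{-2\eta}$ for $\eta\le1/2$. If $\eta^22^h<1$, then $h<2\lambda$. In either case,
\begin{equation}\label{eq:thh}
h(f)\le\tau+2\lambda+2\le4(\tau+\lambda).
\end{equation}
By \Cref{lem:NW} and \Cref{eq:thrank,eq:thh}, we have $D(f)\le21K(\tau+\lambda)^2$. Thus $\tau\ge\sqrt{D(f)/(21K)}-\lambda$, which proves the theorem.

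To deduce \Cref{cor:gap}, run the distinguishing protocol on all inputs, including those outside the promise. If it reports few ones, then $f^n(x,y)$ has more than $n/10$ zeros, and we output $0^n$. If it reports many ones, then $f^n(x,y)$ has more than $n/10$ ones, and we output $1^n$. So \Cref{thm:threshold} applies with $\ell=\lceil n/10\rceil$, for which $\log(2n/\ell)\le\log20$.

\end{document}
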